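\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\setlist{topsep=4pt,itemsep=3pt,parsep=0pt}

\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sk}{\operatorname{Sk}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\Cb}{\operatorname{Cb}}
\newcommand{\ind}[1]{\mathrel{\perp\!\!\!\perp_{#1}}}
\newcommand{\eps}{\varepsilon}
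\renewcommand{\phi}{\varphi}

\title{Existential Positive Sparsification and Its Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
M\"ahlmann and Siebertz conjectured that a class of reflexive graphs is semi-ladder-free and monadically dependent if and only if it is an existential positive transduction of a nowhere dense class. We prove this conjecture. The sparse preimage of a graph is canonical and can be computed in time $O(n^{4+\eps})$: one closes the neighborhoods under kernels of three-petal sunflowers and takes the Hasse diagram. We then prove the corresponding characterization for relational structures of arbitrary arity.

For stable classes of bounded merge-width, a sparse preimage can also be transduced from the dense graph. We show that this is impossible in general. We construct two semi-ladder-free, monadically stable classes that transduce exactly the same biclique-free classes but are not transduction-equivalent. This refutes both refined sparsification conjectures of M\"ahlmann and Siebertz. It also refutes the conjecture of Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz that the biclique-free classes determine the transduction order.
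\end{abstract}

\tableofcontents

\section{Introduction}

A first-order \emph{transduction} colors the vertices of a graph, redefines adjacency by a fixed formula, and passes to an induced subgraph. A class is \emph{monadically dependent} if no transduction produces all graphs from it, and \emph{monadically stable} if none produces all half-graphs. Nowhere dense classes are monadically stable~\cite{PZ,AA}, and hence so are their transductions. The aim of \emph{sparsification} is to go in the other direction, and to explain a tame dense class by a sparse class that encodes it.

There are two levels at which one can ask for this. The \emph{sparsification conjecture} (see~\cite{POM}) asks that every monadically stable class $\CC$ be a transduction of a nowhere dense class. Its refined form~\cite[Conj.~1.3]{MS} asks that the sparse class can be chosen to inherit any given transduction-closed property of $\CC$. This amounts to asking that $\CC$ and the sparse class transduce each other. The refined form holds for stable classes of bounded shrub-depth~\cite{shrub}, linear clique-width~\cite{lrw}, clique-width~\cite{rw}, twin-width~\cite{GPT}, and merge-width~\cite{DGP}. In all these cases the sparse class has bounded expansion. For arbitrary monadically stable classes, the constructions of~\cite{horizons,DGP} give preimages that are \emph{almost} nowhere dense, a weaker condition that does not imply monadic stability.

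M\"ahlmann and Siebertz~\cite{MS} introduced a positive version of this program. An \emph{EP-formula} is built from atoms using $\wedge$, $\vee$, and $\exists$, and an \emph{EP-transduction} uses only such formulas. In this setting graphs are taken to be \emph{reflexive}, that is, to have a loop at every vertex. They proved that EP-transductions of nowhere dense classes are \emph{semi-ladder-free}: they exclude some half-graph and some co-matching as semi-induced subgraphs. They conjectured a converse for monadically dependent classes, again in a plain and a refined form~\cite[Conj.~1.6 and~1.7]{MS}, and verified both forms for the five width parameters above.

We prove the plain positive conjecture, for structures of every arity, and disprove both refined conjectures.

\subsection*{Contribution 1: The existential positive sparsification conjecture}

\begin{theorem}\label{thm:graphs}
A class of reflexive graphs is semi-ladder-free and monadically dependent if and only if it is an EP-transduction of a nowhere dense class of reflexive graphs.
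\end{theorem}

The proof in~\cite{MS} covers a graph by boundedly many pieces of bounded shrub-depth, which confines it to transductions of classes of bounded expansion. We use a different construction. Three distinct sets form a \emph{sunflower} with \emph{kernel} $Z$ if every two of them intersect exactly in $Z$.

\begin{definition}[Skeleton]\label{def:skeleton}
For a reflexive graph $G$, let $\FF(G)$ be the least family of sets that contains $\{v\}$ and the neighborhood $N[v]$ for every vertex $v$, and contains every non-empty kernel of a sunflower formed by three of its members. The \emph{skeleton} $\Sk(G)$ is the reflexive graph on $V(G)\uplus\FF(G)$ consisting of the Hasse diagram of $(\FF(G),\subseteq)$ and, for every $v\in V(G)$, edges from $v$ to $\{v\}$ and to $N[v]$.
\end{definition}

\begin{theorem}\label{thm:skeleton}
Let $\CC$ be a semi-ladder-free, monadically dependent class of reflexive graphs.
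\begin{enumerate}
\item The class $\{\Sk(G):G\in\CC\}$ is nowhere dense.
\item A single EP-transduction produces every $G\in\CC$ from $\Sk(G)$.
\item For every $\eps>0$, the skeleton of an $n$-vertex graph in $\CC$ has $O_{\CC,\eps}(n^{1+\eps})$ vertices and can be computed in time $O_{\CC,\eps}(n^{4+\eps})$.
\end{enumerate}
\end{theorem}

Closing under all intersections would not work. Let $a_i$ be adjacent to $c_i$ and to every $d_j$, and let $b_j$ be adjacent to $d_j$ and to every $c_i$. These graphs are EP-transductions of matchings, yet the sets $N[a_i]\cap N[b_j]=\{c_i,d_j\}$ create a subdivided biclique in the Hasse diagram.

Sunflowers avoid this problem because they permit a majority argument. By the work of Baldwin and Shelah~\cite{BS}, if two sets in a monadically stable structure are independent over a model, then any further element can be added to one of them without destroying independence. Among three petals, two are added to the same side, and these two determine the kernel. So a kernel behaves like a single element, although it takes several elements to name it.

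\subsection*{Contribution 2: Structures of arbitrary arity}

Semi-ladder-freeness extends to a relation of any arity by requiring it for every division of the coordinates into two groups (Definition~\ref{def:equation}). The characterization survives in this generality, and the preimages are still graphs.

\begin{theorem}\label{thm:structures}
A class of finite structures over a finite relational signature is semi-ladder-free and monadically stable if and only if it is an EP-transduction of a nowhere dense class of reflexive graphs.
\end{theorem}

Here too, stability can be replaced by dependence, since a monadically dependent class whose atomic formulas are stable is monadically stable~\cite{BL2}.

\subsection*{Contribution 3: Sparse classes do not determine the transduction order}

The skeleton can have more than linearly many vertices, in which case no transduction produces it from $G$. One might hope to repair this with a better construction. Braunfeld, Ne\v{s}et\v{r}il, Ossona de Mendez, and Siebertz~\cite[Sec.~8]{BNOS} discuss whether every stable class is transduction-equivalent to a biclique-free class. They also conjecture, for arbitrary graph classes, that $\DD$ transduces $\CC$ as soon as it transduces every biclique-free class that $\CC$ transduces. Both statements are false.

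\begin{theorem}\label{thm:counter}
There are semi-ladder-free, monadically stable classes $\DD\subseteq\CC$ of reflexive graphs such that
\begin{enumerate}
\item $\CC$ and $\DD$ transduce the same biclique-free classes, and
\item $\DD$ does not transduce $\CC$.
\end{enumerate}
This holds whether or not transductions are allowed to copy.
\end{theorem}

\begin{corollary}
The class $\CC$ is not transduction-equivalent to any biclique-free class. Conjectures~1.3 and~1.7 of~\cite{MS} are false.
\end{corollary}
\begin{proof}
If $\CC$ were equivalent to a biclique-free class $\EE$, then $\DD$ would transduce $\EE$ and hence $\CC$. Now let $\mathcal P$ be the property of being a transduction of $\CC$. It is transduction-closed, holds for $\CC$, and fails for the class of all graphs. For such a property, each of the two conjectures implies that $\CC$ is a transduction of a biclique-free class with $\mathcal P$. That class would be equivalent to $\CC$.
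\end{proof}

The original sparsification conjecture asks for a transduction in one direction only, and Theorem~\ref{thm:counter} does not contradict it. The graphs in $\CC$ are unions of cliques of many different sizes. To sparsify a clique, a transduction needs a color that occurs on it, but only a few times. A single color can do this only for a narrow range of sizes, so almost all cliques are lost.

\subsection*{Organization of the paper}

Section~\ref{sec:prelim} collects definitions and standard tools. Section~\ref{sec:indivisible} studies the imaginaries that behave like single elements. Section~\ref{sec:graphs} proves Theorems~\ref{thm:graphs} and~\ref{thm:skeleton}, and Section~\ref{sec:structures} proves Theorem~\ref{thm:structures}. Section~\ref{sec:counter} proves Theorem~\ref{thm:counter} and is independent of Sections~\ref{sec:indivisible}--\ref{sec:structures}.

\section{Preliminaries}\label{sec:prelim}

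\subsection*{Graphs, structures, and transductions}

Classes consist of finite structures over a finite relational signature with positive arities. A \emph{coloring} is an expansion by finitely many unary predicates. A graph class is \emph{biclique-free} if it excludes some $K_{t,t}$ as a subgraph. It is \emph{nowhere dense} if for every $r\ge0$ it excludes as a subgraph the \emph{$r$-subdivision} of some clique, obtained by placing $r$ new vertices on each edge. An infinite graph is nowhere dense if the class of its finite subgraphs is.

A transduction colors its input arbitrarily, and then defines the domain and each relation of its output by fixed formulas. We say that $\DD$ \emph{transduces} $\CC$ if a single transduction produces, up to isomorphism, every member of $\CC$ from some member of $\DD$. This relation is transitive. In Section~\ref{sec:counter} we also allow $k$ \emph{copies}. Such a transduction has formulas $\nu_a(x)$ and $\eta_{ab}(x,y)$ for $a,b\in[k]$. Its output has the vertices $(a,v)$ with $\nu_a(v)$, and $\eta_{ab}$ defines the edges between copies $a$ and $b$.

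A \emph{ladder} of length $\ell$ for $\phi(\bar x,\bar y)$ consists of tuples $\bar a_i,\bar b_i$, $i\in[\ell]$, with $\phi(\bar a_i,\bar b_j)\Leftrightarrow i<j$. A class, or a single infinite structure, is \emph{monadically stable} if every formula has ladders of bounded length over all of its colorings. For graph classes this agrees with the definition in the introduction~\cite{BS}, and it is equivalent to being monadically dependent and half-graph-free~\cite{rw}.

\subsection*{Equations}

\begin{definition}\label{def:equation}
A \emph{semi-ladder} of length $\ell$ in $R\subseteq D\times D'$ consists of $a_1,\dots,a_\ell\in D$ and $b_1,\dots,b_\ell\in D'$ with $R(a_i,b_j)$ for all $i<j$ and $\neg R(a_i,b_i)$ for all $i$. A relation $R\subseteq D_1\times\dots\times D_k$ is an \emph{equation} if its semi-ladders have bounded length for every division of the coordinates into two non-empty groups. A class is \emph{semi-ladder-free} if all relations of its members are equations, with a common bound.
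\end{definition}

The term ``equation'' comes from model theory~\cite{PS}. For reflexive graphs the definition agrees with the one in the introduction (cf.~\cite{FPST}). Indeed, half-graphs and co-matchings give semi-ladders. Conversely, in a semi-ladder the $a_i$ are distinct, the $b_i$ are distinct, and $a_i\ne b_i$ by reflexivity. So we can pass to disjoint pairs $\{a_i,b_i\}$ and apply Ramsey's theorem to the adjacencies $a_ib_j$ with $i>j$.

One direction of Theorems~\ref{thm:graphs} and~\ref{thm:structures} follows from earlier work.

\begin{lemma}\label{lem:easy}
Every EP-transduction of a nowhere dense class of reflexive graphs is monadically stable and semi-ladder-free.
\end{lemma}
\begin{proof}
Nowhere dense classes are monadically stable~\cite{PZ,AA}, and transductions preserve this. By \cite[Thm.~1.11]{MS}, in colorings of a nowhere dense class of reflexive graphs no EP-formula $\psi$ admits arbitrarily long sequences of tuples with $\psi(\bar c_i,\bar c_j)\Leftrightarrow i\ne j$. A semi-ladder for an EP-formula $\phi(\bar x,\bar y)$ gives such a sequence $\bar c_i=\bar a_i\bar b_i$ for $\psi(\bar x\bar y,\bar x'\bar y'):=\phi(\bar x,\bar y')\vee\phi(\bar x',\bar y)$.
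\end{proof}

The \emph{fibers} of $R\subseteq D\times D'$ are the sets $R_a:=\{b\in D':R(a,b)\}$ for $a\in D$. A \emph{closed set} is an intersection of fibers, where the empty intersection is $D'$.

\begin{lemma}\label{lem:chains}
A binary relation is an equation if and only if its chains of closed sets have bounded length. In this case every closed set is an intersection of boundedly many fibers.
\end{lemma}
\begin{proof}
For a semi-ladder, the sets $\bigcap_{i\le j}R_{a_i}$ strictly decrease with $j$. Conversely, given closed sets $X_0\supsetneq\dots\supsetneq X_\ell$, choose $b_i\in X_{i-1}\setminus X_i$ and a fiber $R_{a_i}\supseteq X_i$ that avoids $b_i$. This is a semi-ladder. For the last statement, intersect fibers one at a time, using only those that make the intersection smaller.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $R(\bar x,\bar y)$ be an equation, and let $Z$ range over any family of sets of values of $\bar x$. Then the relation in $(Z,\bar y)$ given by ``$R(\bar x,\bar y)$ for all $\bar x\in Z$'' is an equation.
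\end{lemma}
\begin{proof}
Take a semi-ladder for the new relation. Replace the set occurring in its $i$th pair by a member witnessing that the relation fails on this pair. The result is a semi-ladder for $R$.
\end{proof}

\subsection*{From a class to one structure}

For a non-empty class $\CC$, let $M_\CC$ be the disjoint union of countably infinitely many copies of each isomorphism type in $\CC$. We call these copies the \emph{summands}.

\begin{lemma}\label{lem:union}
If $\CC$ is monadically stable and semi-ladder-free, then $M_\CC$ is monadically stable and its relations are equations.
\end{lemma}
\begin{proof}
Suppose that $\psi(\bar x,\bar y)$, with $\bar x$ and $\bar y$ non-empty, holds only for tuples lying within one summand. If $\psi(\bar a_i,\bar b_j)$ for all $i<j\le\ell$, then all $\bar a_i,\bar b_i$ with $1<i<\ell$ lie in the same summand. Thus a ladder or semi-ladder for $\psi$ lies in one summand once its two ends are removed. This proves the statement about equations.

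Now fix a formula $\phi(\bar x,\bar y)$ of quantifier rank $q$ and a coloring of $M_\CC$. By the Feferman--Vaught theorem, $\phi$ is equivalent in this coloring to a Boolean combination of statements ``the subtuple $\bar z$ lies in one summand and satisfies $\chi$ there'', with $\chi$ of rank at most $q$. The number of such statements is bounded independently of the coloring. By the first paragraph, so is the length of their ladders. Ramsey's theorem then bounds the ladders of $\phi$.
\end{proof}

\subsection*{Stability theory}

Let $M$ be an infinite stable structure and $\MM$ a monster model of its theory. We work in $\MM^{\mathrm{eq}}$. Thus an \emph{element} may be an imaginary, that is, the class of a tuple under a definable equivalence relation. The elements of $\MM$ itself are \emph{real}. Finite tuples of elements count as elements, and so do the members of a definable family of sets, such as the closed sets of a definable equation. Finite disjoint unions of sorts are treated as sorts.

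\emph{Definable} means definable without parameters, unless parameters are named. A \emph{model} $N$ is a small elementary submodel together with its imaginaries, so $\acl(N)=N$. We write $a'\equiv_N a$, and call $a'$ an \emph{$N$-conjugate} of $a$, if the two have the same type over $N$. We write $A\ind{C}B$ for forking independence of small sets, and use the following standard facts~\cite{Pillay,TZ}.

\begin{enumerate}[label=(S\arabic*)]
\item Independence is invariant, symmetric, monotone, and transitive, and has finite character and extension. If $A\ind{C}B$, then $\acl(AC)\ind{C}\acl(BC)$. Moreover, $a\ind{C}a$ if and only if $a\in\acl(C)$.
\item\label{S:model} Over a model $N$, we have $a\ind{N}B$ if and only if $\tp(a/NB)$ is finitely satisfiable in $N$. If $a\ind{N}b$, then $\tp(ab/N)$ is determined by $\tp(a/N)$ and $\tp(b/N)$ (\emph{stationarity}).
\item\label{S:cb} The type $\tp(a/N)$ has a unique non-forking extension $p$ to $\MM$. For each formula $\phi$, the set $\{b:\phi(x,b)\in p\}$ is definable over $N$. The definable closure of the codes of these sets, for parameter-free $\phi$, is the \emph{canonical base} $\Cb(a/N)\subseteq N$. For each $e\in\Cb(a/N)$ there is $h\ge1$ such that $e\in\dcl(a_1,\dots,a_h)$ whenever $a_1,\dots,a_h$ are $N$-conjugates of $a$ that are independent over $N$.
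\end{enumerate}

For a definable binary equation $R$ and a model $N$, put
\[
R_a^N:=\bigcap_{a'\equiv_N a}R_{a'}.
\]
The next lemma is a basic property of equations (cf.~\cite{PS}).

\begin{lemma}\label{lem:generic}
If $a\ind{N}b$ and $R(a,b)$, then $b\in R_a^N$. Moreover, $R_a^N\in\Cb(a/N)$.
\end{lemma}
\begin{proof}
Suppose $\neg R(a',b)$ for some $a'\equiv_N a$. Take an infinite sequence $(a_ib_i)_i$ of $N$-conjugates of $a'b$, independent over $N$. By stationarity, $a_ib_j\equiv_N ab$ for $i\ne j$. We obtain an infinite semi-ladder, a contradiction.

For any $b$ there is an $N$-conjugate of $a$ that is independent of $b$ over $N$. Applying the first statement to it gives $R_a^N=\{b:R(x,b)\in p\}$, with $p$ as in~\ref{S:cb}.
\end{proof}

\section{Indivisible elements}\label{sec:indivisible}

Throughout Sections~\ref{sec:indivisible}--\ref{sec:structures} we fix a non-empty class $\CC$ that is monadically stable and semi-ladder-free. We put $M:=M_\CC$ and work in $\MM^{\mathrm{eq}}$. In this section we identify the imaginaries that may serve as vertices and edges of a sparse preimage.

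\subsection{Definition and basic properties}

\begin{definition}
An element $c$ is \emph{indivisible} if for every model $N$ and all small sets $A,B$,
\[
A\ind{N}B\quad\Longrightarrow\quad Ac\ind{N}B\ \text{ or }\ A\ind{N}Bc.
\]
Otherwise $c$ is \emph{divisible}.
\end{definition}

Whether $c$ is indivisible depends only on $\tp(c)$. The next lemma is due to Baldwin and Shelah~\cite{BS}; see~\cite{BL1} for its counterpart for monadic dependence. We include a proof from our definitions.

\begin{lemma}\label{lem:real}
Every real element is indivisible.
\end{lemma}
\begin{proof}
Suppose that a real element $c$ is divisible. By finite character, this is witnessed by $N$ and elements $a\ind{N}b$. Let $p$ be the non-forking extension of $\tp(a/N)$ to $\MM$. As $a$ depends on $bc$ over $N$, some formula $\alpha(x,y,z)$ over $N$ holds for $(a,b,c)$, while $\alpha(x,b,c)\notin p$. By~\ref{S:cb}, the condition $\alpha(x,y,z)\notin p$ on $(y,z)$ is definable over $N$, and we add it to $\alpha$ as a conjunct. Now $\alpha(a',b',c')$ fails whenever $a'\equiv_N a$ and $a'\ind{N}b'c'$. Choose $\beta(x,y,z)$ in the same way with the roles of $a$ and $b$ exchanged, and put $\theta:=\alpha\wedge\beta$.

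Let $a_1,\dots,a_\ell$ and $b_1,\dots,b_\ell$ be $N$-conjugates of $a$ and $b$ that together form an independent family over $N$. By stationarity and extension, choose $c_{ij}$ with $a_ib_jc_{ij}\equiv_N abc$ that is independent of the whole family over $Na_ib_j$. By transitivity, $a_{i'}\ind{N}b_{j'}c_{ij}$ whenever $i'\ne i$, and $b_{j'}\ind{N}a_{i'}c_{ij}$ whenever $j'\ne j$. Hence
\[
\theta(a_{i'},b_{j'},c_{ij})\iff (i',j')=(i,j).
\]
Replace the imaginaries by real tuples representing them. The same finite configuration then exists in $M$, for some values of the parameters of $\theta$. There, mark the $c_{ij}$ with $i<j$ by a color $P$. The formula $\exists z\,(P(z)\wedge\theta(x,y,z))$, with the parameters absorbed into $x$, has a ladder of length $\ell$. Since $\ell$ was arbitrary, this contradicts Lemma~\ref{lem:union}.
\end{proof}

\begin{lemma}\label{lem:basic}
Indivisibility has the following properties.
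\begin{enumerate}[label=\textup{(I\arabic*)}]
\item\label{I:dist} If $A\ind{N}B$, then every small set of indivisible elements has a partition $C_1\uplus C_2$ with $AC_1\ind{N}BC_2$.
\item\label{I:dcl} If $c$ is indivisible, then so is every element of $\dcl(c)$.
\item\label{I:maj} If $c_1,c_2,c_3$ are indivisible and $e\in\dcl(c_i,c_j)$ for all $i\ne j$, then $e$ is indivisible.
\item\label{I:tuple} A finite tuple of indivisible elements is divisible if and only if, for some model $N$, it has entries $a,b\notin N$ with $a\ind{N}b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~\ref{I:dist}, add the elements one at a time and use finite character at limit stages. We call this \emph{distributing} the elements. Item~\ref{I:dcl} is immediate. For~\ref{I:maj}, distribute $c_1,c_2,c_3$. Two of them land on the same side, and $e$ can be added there.

For~\ref{I:tuple}, suppose that such $N,a,b$ exist. Adding the tuple to either side of $a\ind{N}b$ would make $a$ or $b$ independent of itself, so the tuple is divisible. If they do not exist, take any $A\ind{N}B$ and distribute the entries. All entries outside $N$ land on the same side, and the tuple can be added there.
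\end{proof}

\subsection{From indivisibility to nowhere density}

Fix a non-principal ultrafilter on $\N$, to which ``almost all'' refers. Let $(d_{ij})_{i,j\in\N}$ be an array of elements of one sort in a model $N$. A \emph{limit} of the array over $N$ is an element $d$ such that, for every formula $\phi$ over $N$,
\[
\phi(d)\iff\text{for almost all $i$, for almost all $j$, }\phi(d_{ij}).
\]
Limits exist by saturation. If $(a,b)$ is a limit of an array of the form $(a_i,b_j)$, then $a\ind{N}b$. Indeed, if $\phi(a,b)$ holds, then there is an $i$ with $\phi(a_i,b_j)$ for almost all $j$, and so $\phi(a_i,b)$ holds. Thus $\tp(a/Nb)$ is finitely satisfiable in $N$.

\begin{lemma}\label{lem:sparse}
Let $\Gamma$ be a definable graph in $\MM^{\mathrm{eq}}$ in which every pair of adjacent vertices is indivisible as a pair. Then $\Gamma$ is nowhere dense.
\end{lemma}
\begin{proof}
Otherwise, by compactness, $\Gamma$ contains the $r$-subdivision of an infinite biclique for some $r\ge0$. Let $a_i,b_j$ be its principal vertices, and let $d_{ij}$ be the path from $a_i$ to $b_j$. Take a limit $(y_0,\dots,y_{r+1})$ of $(d_{ij})$ over a model $N$ containing the array. It is a path in $\Gamma$, and $y_0\ind{N}y_{r+1}$. No $y_l$ lies in $N$, because the paths through a fixed vertex lie in one row or one column of the array.

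Each $y_l$ is indivisible by~\ref{I:dcl}. Distribute $y_1,\dots,y_r$ between $y_0$ and $y_{r+1}$. Two consecutive vertices land on different sides, so they are independent over $N$. By~\ref{I:tuple} they form a divisible pair, a contradiction.
\end{proof}

\section{EP-sparsification for graphs}\label{sec:graphs}

In this section we prove Theorems~\ref{thm:graphs} and~\ref{thm:skeleton}. We treat arbitrary binary equations, as they are also the base case for Section~\ref{sec:structures}.

\subsection{The sunflower closure}

Let $R\subseteq D\times D'$ be a definable equation, where $D$ and $D'$ are definable sets of indivisible elements. Let $\FF_0$ consist of the non-empty fibers of $R$ and the singletons of $D'$. Obtain $\FF_{i+1}$ from $\FF_i$ by adding all non-empty kernels of sunflowers formed by three members of $\FF_i$. The \emph{sunflower closure} of $R$ is $\FF:=\bigcup_i\FF_i$. For $X,Y\in\FF$, we say that $Y$ \emph{covers} $X$ if $X\subsetneq Y$ and no member of $\FF$ lies strictly between them.

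\begin{lemma}\label{lem:closure}
There is $h\in\N$ such that every chain in $\FF$ has at most $h$ members and $\FF=\FF_h$. The family $\FF$ is definable, its members are indivisible, and membership is an equation between $\FF$ and $D'$.
\end{lemma}
\begin{proof}
Every intersection of members of $\FF$ is closed for $R$, a singleton, or empty. Lemma~\ref{lem:chains} gives the bound $h$ and shows that membership is an equation. A set that first appears in $\FF_{i+1}$ is strictly contained in a set that first appears in $\FF_i$. Hence $\FF=\FF_h$. Each $\FF_i$ is definable by induction on $i$. The members of $\FF_0$ are indivisible by~\ref{I:dcl}, and the later ones by~\ref{I:maj}.
\end{proof}

\begin{lemma}\label{lem:cover}
If $Y$ covers $X$ in $\FF$, then the pair $(X,Y)$ is indivisible.
\end{lemma}
\begin{proof}
Otherwise \ref{I:tuple} gives a model $N$ with $X,Y\notin N$ and $X\ind{N}Y$. Choose $N$-conjugates $Y_1=Y,Y_2,Y_3$ of $Y$ such that $X,Y_1,Y_2,Y_3$ are independent over $N$. The $Y_i$ are distinct because $Y\notin N$, and each contains $X$ by stationarity.

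Let $Z$ be the intersection of all $N$-conjugates of $Y$. We show that $Y_i\cap Y_j=Z$ for $i\ne j$. Let $b\in Y_i\cap Y_j$. Since $b$ is indivisible and $Y_i\ind{N}Y_j$, the element $b$ is independent over $N$ of one of these two sets. Lemma~\ref{lem:generic}, applied to membership, gives $b\in Z$. The other inclusion is trivial.

Thus $Z$ is the kernel of a sunflower, and $X\subseteq Z\subseteq Y$. In particular $Z$ is non-empty, so $Z\in\FF$. Every automorphism fixing $N$ pointwise fixes $Z$, so $Z\in N$. Therefore $Z$ differs from both $X$ and $Y$, and $Y$ does not cover $X$.
\end{proof}

\subsection{Sparsification}

\begin{proof}[Proof of Theorem~\ref{thm:skeleton}]
The class $\CC$ is monadically stable by~\cite{rw}, so the preceding results apply. Let $R$ be the edge relation of $\MM$, whose vertices are indivisible by Lemma~\ref{lem:real}.

By Lemma~\ref{lem:closure}, the graph $\Sk(\MM)$ is definable, and its definition evaluated in $M$ gives the subgraph $\Sk(M)$. The edges of its Hasse diagram are indivisible by Lemma~\ref{lem:cover}. The loops and the edges $(v,\{v\})$ and $(v,N[v])$ are indivisible by~\ref{I:dcl}. By Lemma~\ref{lem:sparse}, $\Sk(M)$ is nowhere dense. As we only add non-empty kernels, $\Sk(M)$ is the disjoint union of the skeletons of the summands. This proves the first item.

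For the second item, mark $V(G)$ by a color, and color each $X\in\FF(G)$ by the size of a longest chain in $\FF(G)$ with top element $X$. This number is at most $h$. For $u\in V(G)$ and $X\in\FF(G)$, we have $u\in X$ if and only if $\Sk(G)$ contains a path $u,X_1,\dots,X_l=X$ on which the $X_i$ are sets with strictly increasing colors. Indeed, on such a path $u\in X_1\subsetneq\dots\subsetneq X_l$, where we use $u\in N[u]$. Conversely, a maximal chain from $\{u\}$ to $X$ gives such a path. Since $l\le h$, this condition is expressed by an EP-formula $\psi(u,X)$. The sets adjacent to $v\in V(G)$ are $\{v\}$ and $N[v]$, so $\exists z\,(\psi(x,z)\wedge E(z,y))$ defines the edges of $G$ on $V(G)$.

For the third item we use the following theorem of Pilipczuk, Siebertz, and Toru\'nczyk~\cite{PST}. For a fixed formula $\psi(x,y)$, a colored graph $H$ from a nowhere dense class, and a non-empty set $A\subseteq V(H)$, the number of sets of the form $\{u\in A:H\models\psi(u,v)\}$ is $O(|A|^{1+\eps})$. With $H=\Sk(G)$ and $A=V(G)$ this gives $|\FF(G)|=O(n^{1+\eps})$. Each of the $h$ rounds of the closure, as well as the computation of the Hasse diagram, can be done by inspecting all triples of sets in total time $O(n|\FF(G)|^3)$. Rescaling $\eps$ gives the stated bound.
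\end{proof}

Together with Lemma~\ref{lem:easy}, this proves Theorem~\ref{thm:graphs}.

\section{EP-sparsification for relational structures}\label{sec:structures}

We now prove Theorem~\ref{thm:structures}, by assembling every equation from relations of the following kind.

\begin{definition}
A definable relation is \emph{tight} if each of its tuples is indivisible as a tuple. A relation is \emph{positively generated} if it can be defined from tight relations using $\wedge$, $\vee$, and $\exists$.
\end{definition}

\subsection{More indivisible elements}

\begin{lemma}\label{lem:open}
Every indivisible element belongs to a definable set of indivisible elements. In particular, every indivisible tuple belongs to a tight relation.
\end{lemma}
\begin{proof}
Let $e$ be indivisible, and let $\pi$ be the definable map from real tuples onto its sort. A \emph{grid} is an array $(\pi(u_i,v_j))_{i,j\in\N}$, for some division of the arguments of $\pi$ into two groups, in which no row and no column contains a repetition.

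\begin{claim}
If $e'$ in this sort is divisible, then there is a grid of realizations of $\tp(e')$.
\end{claim}
\begin{proof}
Let $A\ind{N}B$ witness divisibility. Distributing a real tuple that represents $e'$, we write $e'=\pi(u,v)$ with $Au\ind{N}Bv$. As $e'$ can be added to neither side, it lies in neither $\acl(Nu)$ nor $\acl(Nv)$. Take $N$-conjugates $u_i$ of $u$ and $v_j$ of $v$ that together are independent over $N$, and put $e_{ij}:=\pi(u_i,v_j)$. Then $u_iv_je_{ij}\equiv_N uve'$. For $j\ne j'$, the elements $e_{ij}$ and $e_{ij'}$ are independent over $Nu_i$ and not algebraic over it, so they differ. The argument for columns is symmetric.
\end{proof}

Suppose that every definable set containing $e$ contains a divisible element, and hence a grid. There are finitely many divisions of the arguments of $\pi$, so compactness gives a grid $(\pi(u_i,v_j))$ of realizations of $\tp(e)$. Let $(u,v)$ be a limit of $(u_i,v_j)$ over a model $N$ containing this array. Then $u\ind{N}v$, and $e^*:=\pi(u,v)$ is indivisible because it realizes $\tp(e)$.

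If $ue^*\ind{N}v$, then by~\ref{S:model} there is $v'\in N$ with $\pi(u,v')=\pi(u,v)$. So for some $i$ we have $\pi(u_i,v_j)=\pi(u_i,v')$ for almost all $j$, a repetition in a row. If $u\ind{N}ve^*$, then there is $u'\in N$ with $\pi(u',v)=\pi(u,v)$. So $\pi(u_i,v_j)=\pi(u',v_j)$ holds for two values of $i$ and a common $j$, a repetition in a column. Both cases are impossible.
\end{proof}

A tuple is \emph{connected over $N$} if it cannot be divided into two non-empty subtuples that are independent over $N$. In particular, a tuple of length one is connected.

\begin{lemma}\label{lem:cb}
Let $\bar a$ be a tuple of indivisible elements that is connected over a model $N$. Then every $e\in\Cb(\bar a/N)$ is indivisible.
\end{lemma}
\begin{proof}
Let $N'$ be a model and $A\ind{N'}B$. Take $h$ for $e$ as in~\ref{S:cb}. Choose $2h-1$ many $N$-conjugates of $\bar a$ that, together with $N'$, form an independent family over $N$. Distribute their entries and all real elements of $N$ between $A$ and $B$, preserving independence over $N'$.

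Suppose that one of the conjugates is divided into non-empty parts $u$ and $v$. Each real element of $N$ lies on one of the two sides, so $u\ind{NN'}v$. Also $u\ind{N}N'$, and transitivity gives $u\ind{N}v$. This contradicts connectedness. Hence each conjugate lies entirely on one side. Some side contains $h$ of them. They define $e$, so $e$ can be added to that side.
\end{proof}

\subsection{Reducing the arity}

\begin{lemma}\label{lem:arity}
Let $D_1,\dots,D_k$ be definable sets of indivisible elements. Every definable equation $R\subseteq D_1\times\dots\times D_k$ is positively generated.
\end{lemma}
\begin{proof}
We use induction on $k$. For $k=1$ the relation is tight. For $k=2$, let $\FF$ be the sunflower closure of $R$. Then $R(a,b)$ holds if and only if a chain of at most $h$ members of $\FF$, each covering the previous one, leads from $\{b\}$ to $R_a$. The cover relation is tight by Lemma~\ref{lem:cover}. The graphs of the maps $b\mapsto\{b\}$ and $a\mapsto R_a$ are tight by~\ref{I:dcl}. So $R$ is positively generated.

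Let $k\ge3$ and fix $\bar a\in R$. By compactness, it suffices to find a positively generated subset of $R$ that contains $\bar a$.

\medskip\noindent\emph{Choosing a box.}
Call a subset of $D_i$ \emph{$i$-closed} if it is closed for $R$, viewed as a binary relation between the other coordinates and coordinate $i$. A \emph{box} is a product $X_1\times\dots\times X_k\subseteq R$ in which each $X_i$ is $i$-closed and indivisible. A product contained in $R$ remains so when its $i$th factor is replaced by its least $i$-closed superset. The least $i$-closed set containing $a_i$ is indivisible by~\ref{I:dcl}. Hence some box contains $\bar a$. By Lemma~\ref{lem:chains} we can choose an inclusion-maximal such box. Let $\bar X=(X_1,\dots,X_k)$ be its tuple of factors.

By Lemma~\ref{lem:open}, each $X_i$ lies in a definable family $\XX_i$ of indivisible $i$-closed sets. Let $R'\subseteq\XX_1\times\dots\times\XX_k$ consist of the tuples whose product is contained in $R$. It is an equation by $k$ applications of Lemma~\ref{lem:lift}. Membership between $\XX_i$ and $D_i$ is an equation by Lemma~\ref{lem:chains}, so it is positively generated by the binary case. It therefore suffices to find a positively generated $Q$ with
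\[
\bar X\in Q\subseteq R',
\]
since then $\exists\bar Y\,\big(Q(\bar Y)\wedge\bigwedge_i x_i\in Y_i\big)$ defines the required subset of $R$.

If $\bar X$ is indivisible, we intersect $R'$ with a tight relation containing $\bar X$ and are done. Otherwise, by~\ref{I:tuple}, there is a model $N$ such that two entries of $\bar X$ lie outside $N$ and are independent over $N$. Distribute the remaining entries between them, and then move all entries lying in $N$ from the smaller side to the other. This gives a partition $[k]=I\uplus J$ such that
\[
1\le|I|\le k/2,\qquad \bar X_I\ind{N}\bar X_J,\qquad X_i\notin N\text{ for all }i\in I.
\]
Choose such a partition with $|I|$ minimum. Then $\bar X_I$ is connected over $N$: if it split into two independent parts, each would be independent of all remaining entries of $\bar X$.

\begin{claim}
$|I|\ge2$.
\end{claim}
\begin{proof}
Suppose that $I=\{1\}$, say. Let $Z$ be the least $1$-closed set containing every $N$-conjugate of $X_1$ as a subset. By Lemma~\ref{lem:generic} for $R'$, each such conjugate $X_1'$ satisfies $X_1'\times X_2\times\dots\times X_k\subseteq R$. Hence $Z\times X_2\times\dots\times X_k\subseteq R$.

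The relation $T(Y,\bar y):\Leftrightarrow Y\times\{\bar y\}\subseteq R$, for $Y\in\XX_1$, is an equation by Lemma~\ref{lem:lift}, and
\[
Z=\{x\in D_1: R(x,\bar y)\text{ for all }\bar y\in T^N_{X_1}\}.
\]
By Lemma~\ref{lem:generic}, $Z\in\Cb(X_1/N)\subseteq N$. Thus $Z$ is indivisible by Lemma~\ref{lem:cb}, and $Z\supsetneq X_1$ because $X_1\notin N$. This contradicts the maximality of the box.
\end{proof}

\noindent\emph{Splitting the relation.}
View $R'$ as a binary relation between the coordinates in $I$ and those in $J$, and put $Z:=(R')^N_{\bar X_I}$. By Lemmas~\ref{lem:generic} and~\ref{lem:cb}, the closed set $Z$ is indivisible and $\bar X_J\in Z\subseteq R'_{\bar X_I}$. By Lemma~\ref{lem:open}, it lies in a definable family $\ZZ$ of indivisible closed sets. For $z\in\ZZ$ define
\[
Q_1(\bar x_I,z):\Leftrightarrow z\subseteq R'_{\bar x_I},\qquad
Q_2(z,\bar x_J):\Leftrightarrow \bar x_J\in z.
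\]
Both are equations by Lemma~\ref{lem:lift}. For $Q_2$ we use that $z$ is closed, so that $\bar x_J\in z$ holds if and only if $R'(\bar u,\bar x_J)$ for all $\bar u$ with $z\subseteq R'_{\bar u}$. The arities are $|I|+1$ and $k-|I|+1$. Both are less than $k$, since $2\le|I|\le k/2$. By induction, $Q:=\exists z\,(Q_1\wedge Q_2)$ is positively generated, and it satisfies $\bar X\in Q\subseteq R'$.
\end{proof}

\subsection{Sparsification}

\begin{proof}[Proof of Theorem~\ref{thm:structures}]
One direction is Lemma~\ref{lem:easy}. For the other, Lemmas~\ref{lem:union}, \ref{lem:real}, and~\ref{lem:arity} show that each relation of the signature is positively generated. Write each of these definitions as a disjunction of existentially quantified conjunctions, and let $Q_1,\dots,Q_p$ be the tight relations that occur.

We define a colored reflexive graph $\Gamma$. Its \emph{main} vertices, which share one color, are the real elements and the entries of the tuples in $Q_1,\dots,Q_p$. For each $l\in[p]$ and $\bar a=(a_1,\dots,a_k)\in Q_l$ we add vertices $(l,i,\bar a)$ of color $(l,i)$, for $0\le i\le k$. For $i\ge1$ we join $(l,i,\bar a)$ to $(l,0,\bar a)$ and to $a_i$. The graph $\Gamma$ is definable, and each of its edges is definable from one indivisible element. By~\ref{I:dcl} and Lemma~\ref{lem:sparse}, it is nowhere dense.

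On main vertices, $Q_l(x_1,\dots,x_k)$ says that there are $z_0,\dots,z_k$ of colors $(l,0),\dots,(l,k)$ such that each $z_i$ with $i\ge1$ is adjacent to $z_0$ and to $x_i$. Hence every relation of $\MM$ is defined in $\Gamma$ by an EP-formula.

Consider a member $A$ of $\CC$ as a summand of $M$. Let $\Gamma_A$ be a finite induced subgraph of $\Gamma$ containing the elements of $A$ and, for each tuple in a relation of $A$, witnesses for the corresponding EP-formula. An EP-formula that holds in $\Gamma_A$ also holds in $\Gamma$. So, after marking the domain of $A$ by a new color, the same formulas define exactly $A$ in $\Gamma_A$. The graphs $\Gamma_A$ form the required nowhere dense class.
\end{proof}

\section{Two classes with the same sparse transductions}\label{sec:counter}

In this section we prove Theorem~\ref{thm:counter}. Logarithms are to base $2$.

\subsection{The construction}

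For a family $L$ of subsets of $[n]$, we call the elements of $[n]$ \emph{points} and the members of $L$ \emph{lines}. The \emph{incidence graph} $B_L$ joins each line to its points. We use the classical deletion method for hypergraphs of large girth (cf.~\cite{EH}), with a harmonic distribution of the line sizes.

\begin{lemma}\label{lem:lines}
Let $s\ge2$, $g\ge6$, and $\lambda:=\sum_{d=2}^s 1/d$. For every sufficiently large $n$ there is a family $L$ of $m\ge n\log^2n$ lines on $[n]$, each with at least two points, such that
\begin{enumerate}
\item $B_L$ has girth greater than $g$ and maximum degree at most $\log^3n$, and
\item for every $X\subseteq[n]$ and $i\ge1$, at most $4m/\lambda$ lines meet $X$ in exactly $i$ points.
\end{enumerate}
\end{lemma}
\begin{proof}
Sample $m_0:=2\lceil n\log^2n\rceil$ sequences independently. Each has length $d\in\{2,\dots,s\}$ with probability $1/(d\lambda)$, and its entries are independent uniform points. If $|X|=pn>0$, then the probability that exactly $i$ entries of a sequence lie in $X$ is at most
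\[
\frac1\lambda\sum_{d\ge i}\frac1d\binom di p^i(1-p)^{d-i}
=\frac1{i\lambda}\sum_{d\ge i}\binom{d-1}{i-1}p^i(1-p)^{d-i}
=\frac1{i\lambda}.
\]
By Hoeffding's inequality, the probability that this happens for more than $2m_0/\lambda$ sequences is at most $\exp(-2m_0/\lambda^2)$. There are at most $s2^n$ relevant pairs $(X,i)$, so with probability $1-o(1)$ it happens for none of them.

The expected number of sequences containing a given point is $O(\log^2n)$. By the Chernoff bound, with probability $1-o(1)$ no point lies in more than $\log^3n$ sequences. Next consider the incidence multigraph, in which a repeated entry gives a cycle of length $2$. Its expected number of cycles of length $2\ell$ is at most
\[
m_0^\ell\, n^\ell\,(s^2/n^2)^\ell=O(\log^{2\ell}n).
\]
So with probability $1-o(1)$ it has at most $n$ cycles of length at most $g$. Delete one sequence from each of them. The remaining $m\ge m_0/2$ sequences have no repeated entries and give distinct lines, which satisfy both items.
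\end{proof}

Put $n_0:=2$. For $j\ge1$, apply Lemma~\ref{lem:lines} with $s=j+1$ and $g=n_{j-1}^3$ to obtain a family $L_j$ of $m_j$ lines on $n_j\ge2^{n_{j-1}}$ points. The corresponding values $\lambda_j$ tend to infinity and satisfy $\lambda_j\le\log n_j$. For $S\subseteq L_j$, let $G_S$ be the reflexive graph on $[n_j]$ in which two distinct points are adjacent if they lie on a common line of $S$. Define
\[
\CC_j:=\{G_S:S\subseteq L_j\},\qquad
\DD_j:=\{G_S:S\subseteq L_j,\ |S|\le m_j/\sqrt{\lambda_j}\},
\]
and let $\CC:=\bigcup_j\CC_j$ and $\DD:=\bigcup_j\DD_j$.

Since the girth of $B_S$ exceeds $6$, the line through two distinct adjacent points $u,v$ of $G_S$ is $N[u]\cap N[v]$. Hence $|\CC_j|=2^{m_j}$, and first-order formulas over $G_S$ can quantify over the lines of $S$. For each $r$, only finitely many graphs $B_S$ contain the $r$-subdivision of a triangle, so these graphs form a nowhere dense class. The graph $G_S$ is obtained from $B_S$, with loops added, by a fixed EP-transduction. By Lemma~\ref{lem:easy}, the classes $\CC$ and $\DD$ are monadically stable and semi-ladder-free.

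\subsection{Formulas on graphs of large girth}

Fix a threshold $K\ge2$. We define \emph{labels} in a colored graph by truncated color refinement. Let $\tau_0(x)$ be the set of colors of $x$. Let $\tau_{i+1}(x)$ record $\tau_i(x)$ and, for each value of $\tau_i$, the number of neighbors of $x$ with this value, counted up to $K$. For a fixed set of colors, each $\tau_i$ has boundedly many possible values. The \emph{$\tau_i$-word} of a path is the sequence of its $\tau_i$-labels.

\begin{lemma}\label{lem:local}
For every finite set $\Phi$ of formulas $\phi(x,y)$ there are $K\ge2$ and $r\ge1$ such that the following holds in every colored loopless graph $B$ of girth greater than $5r$. Each $\phi\in\Phi$ has a set $W_\phi$ of words of length at most $r+1$ and a set $W_\phi^\infty$ of pairs of labels such that for all vertices $u,v$:
\begin{itemize}
\item if $u$ and $v$ have distance at most $r$, then $\phi(u,v)$ holds if and only if the $\tau_r$-word of the shortest path from $u$ to $v$ lies in $W_\phi$;
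\item otherwise, $\phi(u,v)$ holds if and only if $(\tau_r(u),\tau_r(v))\in W_\phi^\infty$.
\end{itemize}
\end{lemma}
\begin{proof}
By Gaifman's theorem~\cite{Gaifman} there are $\rho,q$, depending only on $\Phi$, with the following property. In a fixed $B$, the truth of each $\phi(u,v)$ depends only on the rank-$q$ type of $(u,v)$ in the graph $B_{uv}$ induced by the two balls of radius $\rho$ around $u$ and $v$. Put $r:=2\rho+1$ and $K:=q+2$.

Define the \emph{shape} of a rooted colored tree recursively as the colors of the root together with the number of child subtrees of each shape, counted up to $q$. By the usual Ehrenfeucht--Fra\"iss\'e argument, the shape determines the rank-$q$ type.

Let $x$ be a vertex, $Y$ a set of at most two of its neighbors, and $i\le\rho$. The shape of the tree of depth $i$ growing from $x$ away from $Y$ is determined by $\tau_i(x)$ and the multiset of $\tau_i$-labels of $Y$. This follows by induction on $i$. Since $K=q+2$, these data give the number of children of $x$ with each $\tau_{i-1}$-label, counted up to $q$. The shape at a child $z$ is in turn determined by $\tau_{i-1}(z)$ and $\tau_{i-1}(x)$.

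If $u$ and $v$ have distance greater than $r$, then $B_{uv}$ is the disjoint union of two such trees. Otherwise it is the path $u=x_0,\dots,x_\ell=v$ with such a tree of depth $\rho-\min(i,\ell-i)$ attached at each $x_i$. In both cases the labels in the statement determine the shapes of the trees, and hence the type of $(u,v)$ in $B_{uv}$.
\end{proof}

For the rest of the section fix a transduction $\mathsf T$ with $k$ copies. Let $\Phi$ consist of the formulas $\nu_a(x)\wedge\nu_b(y)\wedge\eta_{ab}(x,y)$, rewritten to speak about points of $B_S$ instead of vertices of $G_S$. Here the points keep their colors and all lines receive one new color. Take $K$ and $r$ from Lemma~\ref{lem:local}. We abbreviate $n_j,m_j,\lambda_j$ by $n,m,\lambda$. Asymptotic notation refers to $j\to\infty$, and its constants do not depend on $S$ or on the coloring.

\subsection{Sparse outputs need few lines}

\begin{lemma}\label{lem:few}
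For every $t$ there is a transduction $\mathsf T'$ with $k$ copies such that, for all sufficiently large $j$, every graph in $\mathsf T(\CC_j)$ without a $K_{t,t}$ subgraph belongs to $\mathsf T'(\DD_j)$.
\end{lemma}
\begin{proof}
Let $H$ be such a graph, obtained from a coloring of $G_S$ with $S\subseteq L_j$. Then
\begin{equation}\label{eq:nobiclique}
\text{no $\phi\in\Phi$ holds on all of $U\times V$ for disjoint sets $U,V$ of $t$ points each.}\tag{$*$}
\end{equation}
All labels, and the sets $W_\phi$ and $W^\infty_\phi$, refer to the colored graph $B_S$.

Call a line of $S$ \emph{uneven} if some $\tau_{2r}$-label occurs on its points at least once but fewer than $2t$ times. Apply the second item of Lemma~\ref{lem:lines} to the set of points with a given label. As there are boundedly many labels, only $O(m/\lambda)$ lines are uneven.

Call a point \emph{rare} if fewer than $\sqrt n$ points share its $\tau_r$-label. There are $O(\sqrt n)$ rare points, and each ball of radius $r$ in $B_S$ has $(\log n)^{O(1)}$ vertices. Let $S'$ consist of the uneven lines and the lines at distance at most $r$ from a rare point. Since $n\le m/\lambda$, we have $|S'|=O(m/\lambda)$. So $G_{S'}\in\DD_j$ for large $j$.

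\begin{claim}\label{cl:far}
If $u,v$ are points with $(\tau_r(u),\tau_r(v))\in W_\phi^\infty$, then $u$ or $v$ is rare.
\end{claim}
\begin{proof}
Otherwise choose a set $U$ of $t$ points with the label of $u$. At least $\sqrt n$ points have the label of $v$, so among them there is a set $V$ of $t$ points at distance greater than $r$ from $U$. This contradicts~\eqref{eq:nobiclique}.
\end{proof}

\begin{claim}\label{cl:near}
If $\phi(u,v)$ holds and $u=x_0,\dots,x_\ell=v$ is a path in $B_S$ with $\ell\le r$, then every line on this path is uneven.
\end{claim}
\begin{proof}
Suppose that the line $x_i$ is not uneven. Then it contains $2t$ distinct points $y_1,\dots,y_t,z_1,\dots,z_t$ with $\tau_{2r}(y_a)=\tau_{2r}(x_{i-1})$ and $\tau_{2r}(z_b)=\tau_{2r}(x_{i+1})$ for all $a,b\in[t]$.

We extend each edge $x_iz_b$ to a non-backtracking walk that imitates $x_i,\dots,x_\ell$. Suppose that its last two vertices $x'_{p-1},x'_p$ have the same $\tau_l$-labels as $x_{p-1},x_p$. Since $K\ge2$, the vertex $x'_p$ has a neighbor $x'_{p+1}\ne x'_{p-1}$ with the same $\tau_{l-1}$-label as $x_{p+1}$. We start with $l=2r$ and take at most $r$ steps, so the walk has the same $\tau_r$-word as $x_i,\dots,x_\ell$. In the same way, extend each edge $x_iy_a$ to a walk with the $\tau_r$-word of $x_i,\dots,x_0$.

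By the girth bound, these $2t$ walks are paths that meet only in $x_i$. Joining a path through some $y_a$ to a path through some $z_b$ gives a shortest path with the same $\tau_r$-word as $x_0,\dots,x_\ell$. This word lies in $W_\phi$, so the $2t$ endpoints contradict~\eqref{eq:nobiclique}.
\end{proof}

Now apply the rule of Lemma~\ref{lem:local} to two points $u,v$ with the same labels and the same sets $W_\phi,W_\phi^\infty$, but with paths and distances taken in $B_{S'}$. The rule still gives the correct value of $\phi(u,v)$. This is clear if the distance is at most $r$ in $B_{S'}$, or greater than $r$ in $B_S$. In the remaining case, $u$ and $v$ are joined in $B_S$ by a path of length at most $r$ that uses a line outside $S'$. Then $\phi(u,v)$ is false by Claim~\ref{cl:near}. Also, neither $u$ nor $v$ is rare, so by Claim~\ref{cl:far} the rule answers ``false'' as well.

The transduction $\mathsf T'$ evaluates this rule in $G_{S'}$. Its colors store at each point the $\tau_r$-label, the truth values of the $\nu_a$, and the sets $W_\phi,W_\phi^\infty$, for which there are boundedly many choices. Formulas over $G_{S'}$ can quantify over the lines of $S'$. The $\tau_r$-label of a line is determined by the $\tau_r$-labels of its points, counted up to $K$. So the rule is first-order expressible, and $H\in\mathsf T'(G_{S'})$.
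\end{proof}

\subsection{Counting the outputs}

\begin{lemma}\label{lem:count}
Only $2^{o(m_j)}$ graphs on the vertex set $[n_j]$ are isomorphic to a graph in $\mathsf T(\DD)$.
\end{lemma}
\begin{proof}
Let $j$ be large, and recall that $n\log n=o(m)$. We distinguish three cases according to the index $i$ with input $G_S\in\DD_i$.

If $i<j$, the output has at most $kn_{j-1}<n$ vertices, so these inputs contribute nothing.

If $i=j$, there are $\sum_{a\le m/\sqrt\lambda}\binom ma=2^{o(m)}$ inputs. Each has $2^{O(n)}$ colorings, and each output has at most $n!$ isomorphic copies on $[n]$. This contributes $2^{o(m)}$ graphs.

Finally, consider all $i>j$ together. The vertices of an $n$-vertex output are copies of a set $U$ of at most $n$ points. Let $F\subseteq B_S$ be the union of $U$ and all shortest paths of length at most $r$ between points of $U$. It has at most $(r+1)n^2\le n^3$ vertices, which is less than the girth of $B_S$. So $F$ is a forest. Some $n-1$ or fewer of these paths already connect all pairs of points of $U$ that are connected in $F$. As $F$ is a forest, they contain all of its edges. Hence $F$ has at most $rn$ vertices.

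By Lemma~\ref{lem:local}, the resulting graph on $[n]$ is determined by the forest $F$ with the $\tau_r$-labels it inherits from $B_S$, a map from $[n]$ to $[k]\times V(F)$, and the sets $W_\phi,W_\phi^\infty$. Up to renaming the vertices of $F$, there are $2^{O(n\log n)}=2^{o(m)}$ such descriptions in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $\EE\subseteq\mathsf T(\CC)$ be biclique-free. By Lemma~\ref{lem:few}, all but finitely many isomorphism types in $\EE$ occur in $\mathsf T'(\DD)$. With additional colors, $\mathsf T'$ can also produce these finitely many graphs from any sufficiently large input. So $\DD$ transduces $\EE$, using no more copies than $\mathsf T$. As $\DD\subseteq\CC$, this proves the first item.

For the second item, $\CC_j$ consists of $2^{m_j}$ graphs on $[n_j]$. By Lemma~\ref{lem:count}, for large $j$ one of them is not isomorphic to any graph in $\mathsf T(\DD)$. Since $\mathsf T$ was arbitrary, $\DD$ does not transduce $\CC$.
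\end{proof}

\end{document}
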